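\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{KeyLemma}[Theorem]{Key Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Structurally stable degenerate equilibria]{Structurally stable degenerate equilibria \\ of integrable systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that non-degenerate equilibria are not generic among integrable systems. For every $n\ge2$, we give a polynomial integrable system with $n$ degrees of freedom such that every $C^6$-close integrable system has a degenerate equilibrium. For $n=2$, all first integrals are constant up to terms of order four at this point, and the singularity is structurally stable under real-analytic integrable perturbations, although it has no toric symmetry. In the analytic case with $n=2$, the degeneracy survives even if only the Hamilton function is required to be close to the initial one. As a further illustration, we exhibit an elliptic equilibrium whose $1{:}1{:}1{:}1$ resonance cannot be detuned by a small integrable perturbation.
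\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

This paper is about the singularities that a typical integrable system can have. An {\em integrable system} $(M^{2n},\omega,F)$ consists of a symplectic manifold and a {\em momentum map}
$$
F=(f_1,\dots,f_n):M\to\R^n
$$
whose components Poisson commute and are independent almost everywhere. Its {\em fibers} are the connected components of the level sets of $F$. The {\em rank} of a point $m$ is the rank of $\dd F(m)$, and rank-$0$ points are called {\em equilibria}. An equilibrium $m$ is {\em non-degenerate} if the Hessians of $f_1,\dots,f_n$ span a Cartan subalgebra in the Poisson algebra of quadratic forms on $T_mM$. Our sign conventions are $\{q,p\}=1$ and $X_fg=\{g,f\}$.

\subsection{Structural stability and the genericity question}

We use the following notion of stability. Here $\|\ \|_0$ is the supremum norm of holomorphic extensions.

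\begin{Definition}[{\cite[Def.~1.1, 1.2]{KO}}] \label{def:stab}
A compact singular fiber of a real-analytic integrable system is {\em structurally stable in a strong sense} if it has a neighbourhood $U_0$, with an open complexification $U_0^\C$, enjoying the following property. For each smaller neighbourhood $U_1\Subset U_0$ there is $\varepsilon>0$ such that every real-analytic integrable system $(U_0,\tilde\omega,\tilde F)$ with $\|\tilde\omega-\omega\|_0+\|\tilde F-F\|_0<\varepsilon$ on $U_0^\C$ satisfies
$$
\tilde F\circ\Phi=J\circ F .
$$
Here $\Phi:U\to\tilde U$ is a homeomorphism between open sets lying between $U_1$ and $U_0$, and $J$ is a diffeomorphism between neighbourhoods of $F(U)$ and $\tilde F(\tilde U)$.
\end{Definition}

Describing all stable singularities is one of the basic open problems of the theory, see \cite[Sec.~2]{BMMT}. Let us recall what is known.

1) In the analytic case, non-degenerate singular points have a quadratic normal form \cite{Vey}. Kudryavtseva and Oshemkov proved that such points are structurally stable in a strong sense, and so are compact non-degenerate fibers satisfying a connectedness condition \cite[Theorems 2.1 and 1.16]{KO}.

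2) Some degenerate orbits of positive rank are stable: parabolic orbits \cite{LU} and parabolic orbits with resonances \cite{Kal,Kud}. They occur at isolated places in families of non-degenerate orbits, as a cubic critical point occurs in a family of Morse functions. An isolated equilibrium carries no such parameter.

3) Giacobbe \cite{Gia} tested a list of singularities with two degrees of freedom for infinitesimal stability. The equilibria in this list satisfy a non-vanishing condition on the quadratic part.

4) The main tool for proving stability has been the persistence of hidden torus actions \cite{Zung,Kud}. The degenerate singularities conjectured to be stable in \cite[Example 4.2 (B)]{Kud} admit such actions.

For $n=1$, Morse theory says that generic systems have only non-degenerate equilibria, and that no other equilibrium is stable. Non-degenerate equilibria are usually regarded as the analogue of Morse points for all $n$. This raises two questions.

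\smallskip
{\em Can every integrable system be approximated by integrable systems whose equilibria are all non-degenerate? Is every structurally stable equilibrium non-degenerate?}
\smallskip

We show that both answers are negative, already for two degrees of freedom. To our knowledge, no degenerate equilibrium was previously known to be structurally stable, or even irremovable by integrable perturbations.

\subsection{The quartic singularity}

On $\R^4$ with canonical coordinates $z=(q_1,p_1)$, $w=(q_2,p_2)$, put
$$
x_0=q_1^2+p_1^2,\qquad x_1=q_1^2-p_1^2,\qquad x_2=2q_1p_1,
$$
and let $y_0,y_1,y_2$ be the same functions of $w$. Fix real numbers $|c_0|<c_1<c_2$, denote $\Delta(z)=c_1^2x_1^2+c_2^2x_2^2-c_0^2x_0^2$, and consider the quartic forms
\begin{equation} \label{eq:HK}
\begin{aligned}
H&=c_0x_0y_0+c_1x_1y_1+c_2x_2y_2,\\
K&=\Delta(z)+\Delta(w)+2(c_1c_2x_0y_0+c_0c_2x_1y_1+c_0c_1x_2y_2).
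\end{aligned}
\end{equation}
The system itself is classical: it is a real form of the Schottky--Manakov top \cite{Man} on $\mathfrak{so}(4)$, restricted to a nilpotent orbit and lifted to $\R^4$. What is new is its behaviour under perturbations.

\begin{Proposition} \label{pro:model}
{\rm(a)} $\{H,K\}=0$, and $K$ is positive definite.

{\rm(b)} There are five pairwise non-proportional real linear combinations $H_1=H$, $H_2,\dots,H_5$ of $H,K$, and ten $2$-planes $Z_i^\pm\subset\C^4$, with the following properties. The critical set of $H_i$ in $\C^4$ is $Z_i^+\cup Z_i^-$. Outside the set $\{H=K=0\}$, the Hessian of $H_i$ is non-degenerate transversally to $Z_i^\pm$, and every singular point of the map $(H,K):\C^4\to\C^2$ lies on one of the ten planes. The planes $Z_i^\pm$ are real for $i\le3$, and have no non-zero real points for $i=4,5$.
\end{Proposition}

A proof is given in App.~\ref{app:A}. Thus the origin is a compact fiber of the integrable system $(H,K)$. On the sphere $S=\{K=1\}$, the function $H$ is a Bott function with six critical circles $Z_i^\pm\cap S$, $i\le3$, lying on three levels $\kappa_1,\kappa_2,\kappa_3$. There are two minima, two saddles and two maxima. The bifurcation diagram consists of the three rays $H=\kappa_iK$, $K\ge0$.

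\subsection{Main results}

We say that a function {\em vanishes to order $d$} at a point if its Taylor series there has no terms of degree less than $d$. Put $I_j=q_j^2+p_j^2$.

\begin{Theorem}[Irremovable degenerate equilibrium] \label{thm:persist}
Let $n\ge2$, let $F=(H,K,I_3,\dots,I_n)$ on $(\R^{2n},\omega)$, and let $U$ be a ball centred at the origin. Every smooth integrable system $(U,\tilde\omega,\tilde F)$ that is sufficiently $C^6$-close to $(U,\omega,F)$ has a degenerate equilibrium $m\in U$. More precisely, for some local diffeomorphism $J$ of $\R^n$, the first two components of $J\circ\tilde F$ vanish to order $4$ at $m$.

If $n=2$ and $\tilde F=(\tilde H,\tilde K)$, then $g-g(m)$ vanishes to order $4$ at $m$ for every smooth function $g$ that Poisson commutes with $\tilde K$ near $m$.
\end{Theorem}

The last assertion shows that the degeneracy is not caused by a bad choice of first integrals.

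\begin{Corollary}[Non-degeneracy is not generic] \label{cor:generic}
On every symplectic manifold of dimension at least $4$ there is a non-empty $C^6$-open set of smooth integrable systems, each of which has a degenerate equilibrium. On $\R^{2n}$, $n\ge2$, such a set can be chosen to contain a proper polynomial momentum map.
\end{Corollary}

\begin{Theorem}[Structural stability] \label{thm:stab}
The degenerate equilibrium $0$ of the system $(H,K)$ on $\R^4$ is structurally stable in a strong sense under real-analytic integrable perturbations.
\end{Theorem}

In these statements, as in \cite{KO}, all components of the momentum map are assumed to be close to the initial ones. One could hope to remove the degeneracy by keeping only the Hamilton function close, and allowing the second integral to change completely. In the analytic case, this is impossible too.

\begin{Theorem}[Perturbations of the Hamilton function alone] \label{thm:ham}
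For all but countably many $\mu\in\R$ such that $f=K+\mu H$ is positive definite, the following holds. Let $U\subset\R^4$ be a ball centred at the origin and $U^\C$ its open complexification. Suppose that a real-analytic function $\tilde f$ is sufficiently close to $f$ in the norm $\|\ \|_0$ on $U^\C$, and that $X_{\tilde f}$ has a real-analytic first integral on $U$ independent of $\tilde f$. Then $\tilde f-\tilde f(m)$ vanishes to order $4$ at some point $m\in U$.

In particular, no Morse function close to $f$ is analytically integrable.
\end{Theorem}

Finally, an equilibrium can be irremovably degenerate even when it is a Morse minimum of the Hamilton function.

\begin{Theorem}[Irremovable resonance] \label{thm:res}
There is a polynomial integrable system $(I,G_1,G_2,G_3)$ on $\R^8$, with $I=I_1+\dots+I_4$, having the following property. For every smooth integrable system $(\tilde\omega;\tilde I,\tilde G_1,\tilde G_2,\tilde G_3)$ sufficiently $C^6$-close to it on a ball centred at the origin, the four frequencies of $X_{\tilde I}$ at the minimum point of $\tilde I$ are equal.
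\end{Theorem}

\begin{Remark}
(a) The singularity \eqref{eq:HK} has no toric symmetry, real or hidden. Indeed, by Theorem \ref{thm:persist}, a function generating a $K$-preserving circle action near $0$ in $\R^4$ or $\C^4$ has no linear and no quadratic terms, so the action is trivial.

(b) Analyticity matters in Theorem \ref{thm:stab}. A smooth integrable perturbation can move the two saddle circles to different fibers, as happens for the Kovalevskaya top \cite[Example 4.1]{KO}.

(c) We do not claim that \eqref{eq:HK} completes the list of stable equilibria with two degrees of freedom. Their classification remains open.
\end{Remark}

The four theorems are proved in Sec.~\ref{sec:persist}--\ref{sec:res}. Three lemmas on the unperturbed system \eqref{eq:HK} are stated where they are needed and proved in App.~\ref{app:A} and \ref{app:B}.

\section{Persistence of degenerate equilibria} \label{sec:persist}

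In this section, we reduce persistence to a finite problem of linear algebra. Let $F=(f_1,\dots,f_n)$ consist of Poisson commuting homogeneous polynomials on $\R^{2n}$ of degrees $d_i\ge2$, and let $d=\max d_i$. Give the $j$-th coordinate on $\R^n$ the weight $d_j$. A polynomial map $\phi:\R^n\to\R^n$ will be called {\em lowering} if each $\phi_i$ has weighted degree less than $d_i$.

\begin{Definition} \label{def:rigid}
A {\em lower cocycle} of $F$ is a tuple of polynomials $u=(u_1,\dots,u_n)$ with $\deg u_i<d_i$ such that
\begin{equation} \label{eq:cocycle}
(\mathcal Du)_{ij}:=\{f_i,u_j\}+\{u_i,f_j\}=0\qquad\mbox{for all } i<j .
\end{equation}
It is {\em trivial} if $u=\partial_\xi F+\phi\circ F$ for a constant vector $\xi\in\R^{2n}$ and a lowering map $\phi$. We say that $F$ satisfies the {\em rigidity condition} if all its lower cocycles are trivial.
\end{Definition}

The operator $\mathcal D$ is a differential of the usual deformation complex of an integrable system, see \cite{GvS}. The next theorem is modelled on the stability tests for zeros of Poisson structures due to Crainic--Fernandes and Dufour--Wade \cite{CF,DW}. A similar principle produces non-smoothable singularities in algebraic geometry \cite{IE}.

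\begin{Theorem}[Persistence test] \label{thm:test}
Suppose $F$ satisfies the rigidity condition, and $U$ is a ball centred at $0$. For every smooth integrable system $(U,\tilde\omega,\tilde F)$ sufficiently $C^{2d-2}$-close to $(U,\omega,F)$, there exist a point $m\in U$ and a lowering map $\phi$ such that each function $\tilde f_i+\phi_i\circ\tilde F$ vanishes to order $d_i$ at $m$. Both $m$ and $\phi$ tend to $0$ together with the perturbation.
\end{Theorem}

\begin{proof}
Let $P$ be the space of all tuples $u$ with $\deg u_i<d_i$. Write $P=T\oplus N$, where $T$ is the space of trivial cocycles, and let $\pi:P\to T$ be the projection. By the rigidity condition, $\mathcal D$ is injective on $N$.

{\em Step 1.} For a small vector $\xi$ and a small lowering map $\phi$, put
$$
g_i(v)=\tilde f_i(v+\xi)+\phi_i(\tilde F(v+\xi)).
$$
Let $\ell_{\tilde F}(\xi,\phi)\in P$ be the tuple of Taylor polynomials of degrees $d_i-1$ of the functions $g_i$ at $0$. For $\tilde F=F$, this map sends $0$ to $0$, and its differential at $0$ is $(\xi,\phi)\mapsto\partial_\xi F+\phi\circ F$. Hence $\pi\circ\ell_F$ is a submersion at $0$. The map $\pi\circ\ell_{\tilde F}$ is $C^1$-close to it, so it has a zero $(\xi,\phi)$ that tends to $0$ with the perturbation. Fix this zero. Then $u:=\ell_{\tilde F}(\xi,\phi)$ is small and belongs to $N$.

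{\em Step 2.} Write $g_i=u_i+h_i$, so that $h_i$ vanishes to order $d_i$. Let $\{\,,\}'$ be the Poisson bracket of the form $\tilde\omega$ translated by $\xi$. Then
$$
0=\{g_i,g_j\}'=\{g_i,u_j\}'+\{u_i,h_j\}'+\{h_i,h_j\}',
$$
and the last term vanishes to order $d_i+d_j-2$. For an arbitrary $u'\in P$, let $(\mathcal D'u')_{ij}$ be the Taylor polynomial of degree $d_i+d_j-3$ of $\{g_i,u'_j\}'+\{u'_i,h_j\}'$. We have just seen that $\mathcal D'u=0$.

The coefficients of the linear operator $\mathcal D'$ depend continuously on the $(2d-2)$-jets of $g_i$, $h_j$ and of the bracket. In the unperturbed case $\mathcal D'=\mathcal D$, because $\deg(\mathcal Du')_{ij}\le d_i+d_j-3$. So $\mathcal D'$ is injective on $N$ for small perturbations. Therefore $u=0$, and we take $m=\xi$.
\end{proof}

Note that $J=\mathrm{id}+\phi$ is a local diffeomorphism at $\tilde F(m)$, so $m$ is an equilibrium of $\tilde F$. The leading homogeneous terms of the functions $J_i\circ\tilde F$ at $m$ are close to the $f_i$, and they commute with respect to the constant form $\tilde\omega(m)$.

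With one degree of freedom the condition \eqref{eq:cocycle} is empty, and no form of degree greater than $2$ satisfies the rigidity condition. With two degrees of freedom the situation changes.

\begin{KeyLemma} \label{lem:key}
The pair \eqref{eq:HK} satisfies the rigidity condition.
\end{KeyLemma}

The proof of this lemma is given in App.~\ref{app:A}.

\subsection{Proof of Theorem \ref{thm:persist}}

{\em Step 1.} Suppose that $F$ is proper and satisfies the rigidity condition. We show that the same holds for $(F,I_{n+1})$ on $\R^{2n}\times\R^2$. Let $(u_1,\dots,u_n,l)$ be a lower cocycle. Since $\deg l\le1$, after subtracting a trivial cocycle we can assume that $l$ is a linear form on $\R^{2n}$. Averaging the identity $\{f_i,l\}+\{u_i,I_{n+1}\}=0$ along the flow of $I_{n+1}$ gives $\{f_i,l\}=0$. Thus $F$ is invariant under the translations generated by $l$, and $l=0$ by properness.

Now the $u_i$ commute with $I_{n+1}$, so $u=\sum_kI_{n+1}^ku^{(k)}$. Here each $u^{(k)}$ is a lower cocycle of $F$ with $\deg u_i^{(k)}<d_i-2k$, hence a trivial one. For $k\ge1$, comparing homogeneous components shows that $u_i^{(k)}$ is a polynomial in $F$ of weighted degree less than $d_i-2k$. So our cocycle is trivial.

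By Key Lemma \ref{lem:key} and induction, Theorem \ref{thm:test} applies to $(H,K,I_3,\dots,I_n)$ with $d=4$. The Hessians at the resulting equilibrium $m$ span a space of dimension at most $n-2$, so $m$ is degenerate.

{\em Step 2.} Let $n=2$; then $\phi$ is constant. Suppose that a form $Q$ of degree $1$, $2$ or $3$ commutes with $K$. Then $(Q,0)$ is a lower cocycle, so $Q=\partial_\xi H$ and $\partial_\xi K=0$. Since $K$ is definite, $\xi=0$ and $Q=0$. Thus $Q\mapsto\{Q,K\}$ is injective in these degrees. This remains true if $K$ is replaced by the quartic part of $\tilde K$ at $m$, and $\omega$ by $\tilde\omega(m)$. Apply this to the lowest non-zero term of the Taylor series of $g-g(m)$. \qed

\begin{proof}[Proof of Corollary \ref{cor:generic}]
The case of $\R^{2n}$ is Theorem \ref{thm:persist}. In general, we use Fomenko's construction of smooth integrable systems \cite{Fom}. Put $\rho=K+I_3+\dots+I_n$. Choose a smooth function $\chi$ that equals $1$ near $0$, is positive on $[0,1)$, vanishes on $[1,\infty)$, and satisfies $(t\chi(t))'\ne0$ almost everywhere on $(0,1)$. The components of $\chi(\rho)F$ commute, are supported in the ball $\{\rho\le1\}$, and are independent almost everywhere in it. By Vitali's theorem, $M$ can be covered, up to measure zero, by countably many disjoint homothetic copies of this ball lying in Darboux charts. The sum of the corresponding copies of $\chi(\rho)F$, with rapidly decreasing positive coefficients, is a smooth momentum map. Theorem \ref{thm:persist} applies near the centre of the first copy.
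\end{proof}

\section{Structural stability of the quartic singularity} \label{sec:stab}

Let $F=(H,K)$. The main point is to show that the two critical circles with the same index $i$ stay on one level after a perturbation. As in \cite{Zung,Kud,KO}, we use action integrals over complex vanishing cycles and analytic continuation. However, the connectedness condition of \cite{KO} is of no help here, since $Z_i^+$ and $Z_i^-$ meet only at the degenerate point. We replace it by a homological relation.

For $i\le3$, put $L_i=\{H_i=0,\ K=1\}\subset\C^4$ and $\Gamma_i^\pm=L_i\cap Z_i^\pm$. By Proposition \ref{pro:model}, two smooth branches of $L_i$ cross along each curve $\Gamma_i^\pm$, and all points of $L_i^\circ=L_i\setminus(\Gamma_i^+\cup\Gamma_i^-)$ are regular for $F$. A {\em meridian} at a point of $\Gamma_i^\pm$ is the boundary of a small holomorphic disc that lies in one of the branches and is transversal there to $\Gamma_i^\pm$ at this point.

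\begin{Lemma} \label{lem:cycles}
The curves $\Gamma_i^\pm$ are connected. For any points $v^\pm\in\Gamma_i^\pm$, there are meridians $\delta^\pm$ at $v^\pm$ such that $8(\delta^++\delta^-)=0$ in the first integer homology group of $L_i^\circ$.
\end{Lemma}

The proof of this lemma is given in App.~\ref{app:B}.

\subsection{Proof of Theorem \ref{thm:stab}}

Take $U_0=\{K<1\}$ and any open complexification $U_0^\C$. Given $U_1$, choose $R<1$ with $\overline{U_1}\subset U:=\{K<R^4\}$. Below, ``close'' means that the difference, together with any fixed number of derivatives, tends to $0$ with $\varepsilon$. By the Cauchy estimates, $(\tilde\omega,\tilde F)$ is close to $(\omega,F)$ on compact subsets of $U_0^\C$.

{\em Step 1.} By Theorem \ref{thm:persist}, after a small translation and the addition of small constants, $\tilde F$ vanishes to order $4$ at $0$. Put
$$
F_r(v)=r^{-4}\tilde F(rv),
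$$
and let $\omega_r$ be $r^{-2}$ times the pull-back of $\tilde\omega$ by the dilation $v\mapsto rv$. Near $S$, these integrable systems depend analytically on $r\in[0,R]$ and are close to $(\omega,F)$, jointly in $r$ and $v$. In particular, $\tilde K$ increases along rays in a fixed neighbourhood of $\overline U$. Let $\tilde U$ be the component of $\{\tilde K<R^4\}$ containing $0$; it lies between $U_1$ and $U_0$. Radial projection identifies $\tilde U\setminus\{0\}$ with $(0,R)\times S$, so that
\begin{equation} \label{eq:polar}
\tilde F(r,v)=(r^4h_r(v),\,r^4).
\end{equation}
Here $h_r$, $0\le r\le R$, is an analytic family of functions on $S$ close to $h=H|_S$. By integrability, $h_r$ is preserved by a vector field close to $X_K$.

Foliate a tubular neighbourhood of a critical circle of $h$ by discs transversal to $X_K$. On each disc, $h_r$ has exactly one critical point. By invariance, it is a critical point of $h_r$ on $S$. So the critical set of $h_r$ consists of six circles close to the circles $Z_i^\pm\cap S$. The critical values $\kappa_i^\pm(r)$ are analytic in $r\in[0,R]$.

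{\em Step 2.} We show that $\kappa_i^+=\kappa_i^-$. Choose real points $v^\pm\in\Gamma_i^\pm$, meridians as in Lemma \ref{lem:cycles}, a $2$-chain $\Sigma$ in $L_i^\circ$ bounded by $8(\delta^++\delta^-)$, and a path in $\Gamma_i^+$ from $v^+$ to $\sqrt{-1}\,v^+$. Let $\mathcal B\subset\C^4$ be a ball centred at $0$ containing all of these. There is $r_0>0$, independent of $\varepsilon$, such that $(\omega_r,F_r)$ is holomorphic and close to $(\omega,F)$ on $\mathcal B$ for all complex $r$ with $|r|\le r_0$. Fix a real $r\in[0,r_0]$, and let $H_i',K'$ be the linear combinations of the components of $F_r$ corresponding to $H_i,K$.

Cut the hypersurface $\{K'=1\}$ by a complexified real hyperplane through $v^\pm$ transversal to $X_K$. The section is symplectic near $v^\pm$. By the holomorphic Morse lemma, it has coordinates $(\zeta_1,\zeta_2)$, defined on a fixed bidisc and close to the unperturbed ones, in which
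$$
H_i'=t^\pm+\zeta_1\zeta_2 .
$$
We need to prove that $t^+=t^-$. We can assume that $\delta^\pm=\{|\zeta_1|=\sigma,\ \zeta_2=0\}$ in the unperturbed coordinates. For small complex $t$, consider the loops and the integrals
$$
\delta^\pm(t)=\{|\zeta_1|=\sigma,\ \zeta_2=(t-t^\pm)/\zeta_1\},\qquad
\mathcal I^\pm(t)=\oint_{\delta^\pm(t)}\vartheta,
$$
where $\vartheta$ is a holomorphic primitive of $\omega_r$ on $\mathcal B$. These loops lie in the level set $\{H_i'=t,\ K'=1\}$ and are close to $\delta^\pm$.

The chain $\Sigma$ lies in a compact set of regular points of $F$. Hence, for $t$ in a disc independent of $\varepsilon$, it can be pushed into the regular part of this level set, so that its boundary becomes $8(\delta^+(t)+\delta^-(t))$. The regular part is Lagrangian, and the Stokes formula gives $\mathcal I^++\mathcal I^-=0$.

The loop $\delta^\pm(t^\pm)$ bounds a holomorphic disc, so $\mathcal I^\pm(t^\pm)=0$. If $\omega=\varrho\,\dd\zeta_1\wedge\dd\zeta_2$ on the unperturbed section, then the unperturbed function $\mathcal I^+$ has derivative $\pm2\pi\sqrt{-1}\,\varrho(0)\ne0$ at $t=0$. So the perturbed $\mathcal I^+$ is injective on a fixed small disc, which contains $t^\pm$. Since
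$$
\mathcal I^+(t^-)=-\mathcal I^-(t^-)=0=\mathcal I^+(t^+),
$$
we get $t^+=t^-$. Thus $\kappa_i^+(r)=\kappa_i^-(r)$ for $r\le r_0$, and on all of $[0,R]$ by analyticity. Denote this function by $\tilde\kappa_i(r)$.

{\em Step 3.} Let us straighten the bifurcation diagram. The function $\tilde\kappa_i$ is holomorphic for $|r|<r_0$. By the argument of Step 1, the singular points of $F_r$ in $\{K'=1\}$ form a curve close to $\Gamma_i^+$ along the chosen path from $v^+$ to $\sqrt{-1}\,v^+$, and $F_r$ is constant on this curve. Since $F_{\sqrt{-1}\,r}(v)=F_r(\sqrt{-1}\,v)$, we obtain $\tilde\kappa_i(\sqrt{-1}\,r)=\tilde\kappa_i(r)$. Hence
$$
\tilde\kappa_i(r)=\tilde\kappa_i(0)+r^4\lambda_i(r^4),
$$
where $\lambda_i$ is analytic and close to $0$ near $[0,R^4]$.

The numbers $\tilde\kappa_i(0)$ are the slopes of the three critical rays of the quartic map $F_0$. A linear map close to the identity takes these rays to those of $F$. Composing $\tilde F$ with it before Step 1, we can assume that $\tilde\kappa_i(0)=\kappa_i$. Then the map
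$$
J(H,K)=\Big(H+\sum_{i=1}^3\lambda_i(K)\prod_{j\ne i}\frac{H-\kappa_jK}{\kappa_i-\kappa_j},\ K\Big)
$$
is an analytic diffeomorphism, close to the identity, of a neighbourhood of $F(\overline U)$ onto its image. It sends $(r^4\kappa_i,r^4)$ to $(r^4\tilde\kappa_i(r),r^4)$. So $J^{-1}\circ\tilde F$ has the form \eqref{eq:polar} with a new family $\hat h_r$, which is close to $h$ and has the same critical values as $h$.

{\em Step 4.} Choose a smooth family of diffeomorphisms $\psi_r$ of $S$, close to the identity, taking the critical circles of $h$ to those of $\hat h_r$. The function $e_r=\hat h_r\circ\psi_r-h$ is $C^2$-small and vanishes to order $2$ on the critical set of $h$. Let $\mathrm{dist}$ be the distance to this set, and put $g_s=h+se_r$, $0\le s\le1$. Since $h$ is a Bott function, $|\nabla g_s|\ge c\cdot\mathrm{dist}$ for some $c>0$. Hence the vector field
$$
-e_r\nabla g_s/|\nabla g_s|^2,
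$$
extended by zero to the critical set, is uniformly Lipschitz and continuous in $r,s$. Its time-$1$ map $\varphi_r$ is a homeomorphism, continuous in $r$, with $g_1\circ\varphi_r=h$. The formulas $\Phi(r,v)=(r,\psi_r\circ\varphi_r(v))$, $\Phi(0)=0$ define a homeomorphism $\Phi:U\to\tilde U$ such that $\tilde F\circ\Phi=J\circ F$. \qed

\section{Perturbations of the Hamilton function alone} \label{sec:ham}

Here the cocycle condition is replaced by the Poincar\'e--Melnikov obstruction to integrability; see \cite[Ch.~V]{Koz} for this method. Let $f=K+\mu H$, and denote its flow by $\phi_f^t$.

\begin{Lemma} \label{lem:mel}
For all but countably many $\mu$, the following holds. The circles $\Gamma_1^\pm\cap\R^4$ are hyperbolic periodic trajectories of $X_f$, joined by an annulus $\mathcal A\subset L_1\cap\R^4$ of heteroclinic trajectories. If $u$ is a real polynomial with $\deg u\le3$ and $u(0)=0$ whose Melnikov function
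$$
\mathcal M_u=\int_{-\infty}^{\infty}\{H,u\}\circ\phi_f^t\,\dd t
$$
is constant on $\mathcal A$, then $u=\partial_\xi f$ for some $\xi\in\R^4$.
\end{Lemma}

The proof of this lemma is given in App.~\ref{app:B}.

\subsection{Proof of Theorem \ref{thm:ham}}

Let $\mu$ be as in Lemma \ref{lem:mel}, with $f$ positive definite. Suppose that integrable functions $\tilde f_k\to f$ violate the conclusion. By homogeneity, we can assume that they converge on a complex ball whose real part contains $\{f\le2\}$ and lies in $U$.

{\em Step 1.} Fix a complement $N$ to the space $\{\partial_\xi f\}$ in the space of cubic forms. As in Step 1 of the proof of Theorem \ref{thm:test}, after small translations and the addition of constants we have, on a slightly smaller ball,
$$
\tilde f_k=f+u_k+g_k,\qquad \varepsilon_k:=\|u_k\|_0+\|g_k\|_0\to0 .
$$
Here $g_k$ vanishes to order $4$, and $u_k$ is a polynomial of degree at most $3$ with no constant term and with cubic part in $N$. By assumption, $u_k\ne0$.

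Consider the rescaling $g(v)\mapsto r^{-4}g(rv)$, $0<r\le1$. It preserves $f$ and integrability. By the Schwarz lemma, it does not increase $\|g_k\|_0$, while the norm of the rescaled $u_k$ tends to infinity as $r\to0$. Choose $r$ so that this norm equals $\delta_k=\sqrt{\varepsilon_k}$. Along a subsequence, the rescaled functions have the form
$$
f_k=f+\delta_k(u+o(1)),
$$
where $u\ne0$, $\deg u\le3$, $u(0)=0$, and the cubic part of $u$ lies in $N$. By Lemma \ref{lem:mel}, $\mathcal M_u$ is not constant.

{\em Step 2.} The level $S_k=\{f_k=1\}$ is a sphere close to $\{f=1\}$. Let $\Psi_k$ be the additional analytic integral. If it equals a constant $c$ on $S_k$, replace it by $(\Psi_k-c)/(f_k-1)$. By independence, after finitely many such steps $\Psi_k$ is non-constant on $S_k$.

Let $\gamma$ and $\gamma'$ be the circles approached by the trajectories in $\mathcal A$ as $t\to+\infty$ and $t\to-\infty$, respectively. Let $\gamma_k,\gamma_k'\subset S_k$ be their continuations. The square of the Poincar\'e map of $\gamma_k$ in $S_k$ is an analytic area-preserving map with a hyperbolic fixed point. By Moser's theorem \cite{Mos}, in suitable analytic coordinates it has the form
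$$
(\zeta_1,\zeta_2)\mapsto\big(\zeta_1\lambda(\zeta_1\zeta_2),\ \zeta_2/\lambda(\zeta_1\zeta_2)\big),\qquad \lambda(0)>1 .
$$
The majorants in \cite{Mos} depend only on bounds for the multiplier and for the map on a complex neighbourhood. So these coordinates exist on a section of size independent of $k$ and, along a subsequence, converge to such coordinates for $f$. Denote the product $\zeta_1\zeta_2$ by $\mathcal J_k$, and its limit by $\mathcal J$.

A power series invariant under the above map is a series in $\zeta_1\zeta_2$. Therefore $\dd\Psi_k\wedge\dd\mathcal J_k=0$ on the whole section, by analyticity. For the same reason, $H$ is a function of $\mathcal J$ on the unperturbed section. This function has non-zero derivative at $0$, since $H$ is Morse there.

{\em Step 3.} Take a compact arc of the local stable curve of $\gamma$ in the section, contained in $\mathcal A$, on which $\mathcal M_u$ is non-constant. The unstable manifold of $\gamma_k'$ and the stable manifold of $\gamma_k$ meet the section along arcs close to it. By Melnikov's formula, the values of $H$ at corresponding points of these two arcs differ by $\delta_k(\mathcal M_u+o(1))$. There are no boundary terms in this formula, because $\dd H=0$ on $\gamma\cup\gamma'$.

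The function $\mathcal J_k$ vanishes on the stable arc, and $\mathcal J_k\to\mathcal J$ in $C^1$. So on the unstable arc
$$
\mathcal J_k=\delta_k(c\,\mathcal M_u+o(1)),\qquad c=\mathrm{const}\ne0 .
$$
For large $k$, the derivative of $\mathcal J_k$ along this arc is therefore non-zero at some point. Near this point, $\Psi_k$ is a function of $\mathcal J_k$. But $\Psi_k$ is constant on the unstable manifold of $\gamma_k'$. Hence it is constant on an open subset of the section, and thus on $S_k$. This contradicts Step 2. \qed

\section{An irremovable resonance of the Manakov top} \label{sec:res}

In this section, we prove Theorem \ref{thm:res} by applying the persistence test to the Manakov top on $\mathfrak{so}(6)$.

Identify $\R^8$ with $\C^4$, so that $I=|v|^2$. The momentum map of $SU(4)=\mathrm{Spin}(6)$ is a skew-symmetric $6\times6$ matrix $N(v)$. Its entries $N_{kl}$, $k<l$, together with $I$, form a basis of the Hermitian forms. With a suitable normalization, $N$ maps the unit sphere onto the $SO(6)$-orbit $\C P^3$ of the standard complex structure on $\R^3\oplus\R^3$. Put
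$$
G_i=\sum_{1\le j\le6,\ j\ne i}\frac{N_{ij}^2}{i-j},\qquad i=1,2,3 .
$$
These are Manakov's quadratic integrals. They commute with $I$ and with each other, for the same reason as the functions \eqref{eq:Hi} below. For $b\in\R^3$, put $b_4=b_5=b_6=0$ and
$$
G_b=\sum_ib_iG_i=\sum_{i<j}e_{ij}N_{ij}^2,\qquad e_{ij}=\frac{b_i-b_j}{i-j}.
$$

{\em Step 1: independence.} Suppose that $\dd G_b$ is a multiple of $\dd I$ at a unit vector $v$. Then the matrix $N=N(v)$ commutes with the matrix $(e_{ij}N_{ij})$. Take $N=\left(\begin{smallmatrix}0&O\\-O^T&0\end{smallmatrix}\right)$, where $O=\exp(t\Xi)$ and $\Xi\in\mathfrak{so}(3)$ has non-zero off-diagonal entries. The upper left block of the commutator gives $b_ir_{ik}=b_kr_{ki}$ for $i\ne k$, where
$$
r_{ik}=\sum_{j=1}^3\frac{O_{ij}O_{kj}}{i-j-3}=t\,\frac{\Xi_{ik}(i-k)}{3(i-k-3)}+o(t).
$$
After division by $t$, this linear system tends, as $t\to0$, to one equivalent to $b_1=2b_2$, $b_2=2b_3$, $b_1=5b_3$. So $b=0$ if $t\ne0$ is small. Thus $I,G_1,G_2,G_3$ are independent.

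{\em Step 2: $\{G_b,N_{kl}\}\ne0$ for $b\ne0$ and $k\ne l$.} This bracket is a non-zero multiple of
$$
\sum_{j\ne k,l}(e_{kj}-e_{lj})N_{kj}N_{lj}.
$$
On the part of the orbit where $N_{kl}=0$, the rows $(N_{kj})$, $(N_{lj})$, $j\ne k,l$, run over all orthonormal pairs in $\R^4$. So, if the bracket vanishes, then $e_{kj}-e_{lj}$ does not depend on $j$. But $(e_{kj}-e_{lj})/(k-l)$ is the second divided difference of $b$ at $k,l,j$. Hence $b_j$ is a polynomial in $j$ of degree at most $2$. It vanishes at $j=4,5,6$, so $b=0$.

{\em Step 3: the rigidity condition.} Let $(u_0,u_1,u_2,u_3)$ be a lower cocycle. Subtracting a trivial one, we can assume that $u_0=0$. Then $u_1,u_2,u_3$ commute with $I$, so they are linear combinations of $1$, $I$ and the $N_{kl}$. The terms with $1$ and $I$ are trivial. Diagonal matrices in $SO(6)$ preserve the system and act on the $N_{kl}$ by pairwise distinct characters. So it suffices to consider $u_i=t_iN_{kl}$ with fixed $k,l$. In this case \eqref{eq:cocycle} reads $\{t_jG_i-t_iG_j,N_{kl}\}=0$, and all $t_i$ vanish by Step 2. The same argument shows that the map $Q\mapsto\{Q,G_1\}$ is injective on the span of the $N_{kl}$.

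{\em Step 4.} Apply Theorem \ref{thm:test}. The point $m$ is the minimum point of $\tilde I$. The quadratic part $I'$ of $\tilde I$ at $m$ is close to $I$ and commutes with a quartic form $G_1'$ close to $G_1$. If $A$ is the linearization of $X_{\tilde I}$ at $m$, then $A(-A^2)^{-1/2}$ is an $\tilde\omega(m)$-compatible complex structure commuting with $A$ and close to the unperturbed one. So, after a linear change close to the identity, $\tilde\omega(m)$ is standard and $I'$ is Hermitian. Write $I'=cI+Q$ with $Q$ in the span of the $N_{kl}$.

On quartic forms, the operator $\{I',\cdot\}$ commutes with the semisimple operator $\{I,\cdot\}$ and is close to it. So its kernel lies in the kernel of $\{I,\cdot\}$. Thus $\{I,G_1'\}=0$, whence $\{Q,G_1'\}=0$. Injectivity is an open condition, so $Q=0$ by Step 3. Therefore $I'=cI$, and the four frequencies are equal. \qed

\appendix

\section{Proof of Proposition \ref{pro:model} and Key Lemma \ref{lem:key}} \label{app:A}

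In this appendix, we work over $\C$.

\subsection{Biquadratic forms}

Let $W$ be the five-dimensional space of quartic forms
$$
Q=e_1(x_1^2+y_1^2)+e_2(x_2^2+y_2^2)+k_0x_0y_0+k_1x_1y_1+k_2x_2y_2 .
$$
It contains $H$ and $K$, since $x_0^2=x_1^2+x_2^2$.

\begin{Lemma} \label{lem:biq}
Let $c_0,c_1,c_2$ in \eqref{eq:HK} be complex numbers with pairwise distinct squares.

{\rm(a)} The forms $H,K$ are a basis of the space $\mathcal P=\{Q\in W\mid\{H,Q\}=0\}$.

{\rm(b)} The binary form $\Delta$ has four simple roots. The curve $E=\{H=0\}\subset\C P^1\times\C P^1$ is smooth, connected and of genus one. The critical set of $H$ in $\C^4$ is $\{w=0\}\cup\{z=0\}$, and the transversal Hessian is non-degenerate wherever $K\ne0$.
\end{Lemma}

\begin{proof}
(a) We have $\{x_0,x_1\}=-4x_2$, $\{x_0,x_2\}=4x_1$, $\{x_1,x_2\}=4x_0$. Hence $\frac14\{H,Q\}$ is the sum of
\begin{multline*}
\big(2c_0(e_2-e_1)+c_1k_2-c_2k_1\big)x_1x_2y_0+\big(2c_1e_2+c_0k_2-c_2k_0\big)x_0x_2y_1\\
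-\big(2c_2e_1+c_0k_1-c_1k_0\big)x_0x_1y_2
\end{multline*}
and of the same expression with $x$ and $y$ interchanged. The three coefficients vanish for $K$, which has $e_j=c_j^2-c_0^2$ and $(k_0,k_1,k_2)=2(c_1c_2,c_0c_2,c_0c_1)$. They are independent linear forms on $W$: their minors in $(e_1,e_2,k_0)$ and in $(e_1,e_2,k_1)$ equal $\pm4c_0(c_1^2-c_2^2)$ and $\pm4c_1(c_2^2-c_0^2)$, and these cannot both vanish.

(b) We have $\Delta=e_1q_1^4+(4e_2-2e_1)q_1^2p_1^2+e_1p_1^4$, where $e_1$, $e_2$ and $e_1-e_2$ are non-zero. So its roots are simple. The quadratic form $H(z,\cdot)$ has determinant $-\Delta(z)$. A singular point of $E$ would give a multiple root of this determinant. Thus $E$ is a smooth double cover of $\C P^1$ branched at four points. A critical point of $H$ with $z\ne0$, $w\ne0$ would be a singular point of $E$. Finally, $K(z,0)=\Delta(z)$, and $z,w$ play symmetric roles.
\end{proof}

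\subsection{A hidden permutation symmetry}

Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices. On $\C^4=\C^2\otimes\C^2$, where the first factor labels the blocks $z,w$, put
$$
\gamma_1=\sigma_3\otimes1,\quad\gamma_2=\sigma_1\otimes1,\quad\gamma_3=\sigma_2\otimes\sigma_2,\quad\gamma_4=\sigma_2\otimes\sigma_1,\quad\gamma_5=\sigma_2\otimes\sigma_3 .
$$
These are pairwise anticommuting symplectic involutions. They generate a group $G$ of order $32$ acting irreducibly on $\C^4$; see \cite{BCRSW} for the geometry of this action. Let $Z_i^\pm$ be the eigenplanes of $\gamma_i$. In particular, $Z_1^+=\{w=0\}$ and $Z_1^-=\{z=0\}$.

The skew-symmetric matrix $M$ with entries $M_{ij}(v)=\omega(v,\gamma_i\gamma_jv)$ is, up to a constant factor, the momentum map of $\mathrm{Sp}(4,\C)=\mathrm{Spin}(5,\C)$. The ten forms $M_{ij}$, $i<j$, are a basis of the quadratic forms. The involution $\gamma_k$ changes the sign of $M_{ij}$ if $k\in\{i,j\}$ and preserves it otherwise. Direct computation gives
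$$
\begin{array}{ll}
M_{12}^2=2(x_0y_0-x_1y_1-x_2y_2),& M_{13}^2=2(x_0y_0+x_1y_1+x_2y_2),\\[2pt]
M_{14}^2=2(-x_0y_0-x_1y_1+x_2y_2),& M_{15}^2=2(-x_0y_0+x_1y_1-x_2y_2),\\[2pt]
M_{23}^2=(x_0-y_0)^2,& M_{45}^2=(x_0+y_0)^2,\\[2pt]
M_{24}^2=-(x_1-y_1)^2,& M_{35}^2=-(x_1+y_1)^2,\\[2pt]
M_{25}^2=-(x_2-y_2)^2,& M_{34}^2=-(x_2+y_2)^2 .
\end{array}
$$
So the $M_{ij}^2$ span $W$, all forms in $W$ are $G$-invariant, and $\sum_jM_{ij}^2=0$ for each $i$. By a dimension count, there are no other linear relations:
\begin{equation} \label{eq:rel}
\sum_{i<j}e_{ij}M_{ij}^2=0\quad\Longleftrightarrow\quad e_{ij}=t_i+t_j\ \mbox{ for some } t_1,\dots,t_5 .
\end{equation}
We call such arrays $(e_{ij})$ {\em additive}. The diagonal entries of the symmetric matrix $M\cdot M$ vanish identically. By $SO(5,\C)$-equivariance, $M\cdot M=0$.

The table shows that $H=\sum_{j\ge2}b_jM_{1j}^2$, where
$$
8(b_2,\dots,b_5)=(c_0-c_1-c_2,\ c_0+c_1+c_2,\ -c_0-c_1+c_2,\ -c_0+c_1-c_2)+(t,t,t,t)
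$$
and $t$ is arbitrary. The $b_j$ are pairwise distinct if and only if the $c_j^2$ are. Choose a real $t$ so that all $b_j\ne0$, put $a_1=0$, $a_j=-1/b_j$, and define
\begin{equation} \label{eq:Hi}
H_i=\sum_{j\ne i}\frac{M_{ij}^2}{a_i-a_j},\qquad i=1,\dots,5 .
\end{equation}
Then $H_1=H$. These are Manakov's integrals \cite{Man} on $\mathfrak{so}(5)$, and they commute. (The function $M_{ij}$ generates rotations of the $(i,j)$-plane, so it commutes with $M_{kl}$ and with $M_{ik}^2+M_{jk}^2$ for distinct indices. The claim then reduces to the vanishing of the cyclic sum of $(a_i-a_j)^{-1}(a_i-a_k)^{-1}$.) Hence $H_i\in\mathcal P$. By \eqref{eq:rel},
\begin{equation} \label{eq:sum}
\sum_ia_i^kH_i=0,\qquad k=0,1,2 .
\end{equation}

The symplectic involution $(\gamma_i+\gamma_j)/\sqrt2$ permutes the forms $M_{kl}^2$ and the pairs of planes $Z_k^\pm$ as the transposition $(ij)$. We obtain the following {\em symmetry principle}: for each $i$, a complex linear symplectic map takes $H_i$, $Z_i^\pm$ and $\mathcal P$ to the form $H$, the planes $Z_1^\pm$ and the space $\mathcal P$ of Lemma \ref{lem:biq}, for suitable complex parameters with distinct squares.

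The form $H_1$ vanishes on $Z_1^+$, whereas
$$
H_2|_{Z_1^+}=\frac{x_0^2}{a_2-a_3}-\frac{x_1^2}{a_2-a_4}-\frac{x_2^2}{a_2-a_5}\ne0 .
$$
Permuting the indices, we see that any two of the $H_i$ form a basis of $\mathcal P$.

\subsection{Proof of Proposition \ref{pro:model}}

(a) Commutativity is Lemma \ref{lem:biq} (a). For $|c_0|<c_1<c_2$, the form $\Delta$ is positive definite, and on $\R^4$
\begin{equation} \label{eq:pos}
K-\Delta(z)-\Delta(w)\ge2c_2(c_1-|c_0|)x_0y_0\ge0 .
\end{equation}

(b) The matrices $\gamma_1,\gamma_2,\gamma_3$ are real, and $\gamma_4,\gamma_5$ are purely imaginary. The assertions about the critical sets of the $H_i$ follow from Lemma \ref{lem:biq} and the symmetry principle. It remains to show that, if $Q\in\mathcal P$ is not a multiple of any $H_i$ and $\dd Q(v)=0$, then $H(v)=K(v)=0$.

Put $D=\mathrm{diag}(a_1,\dots,a_5)$ and $R_t=(t-D)^{-1}$. By \eqref{eq:Hi} and \eqref{eq:sum},
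\begin{equation} \label{eq:Qt}
-\frac12\tr(R_tMR_tM)=\sum_i\frac{H_i}{t-a_i}=\frac{tP_1+P_0}{\prod_i(t-a_i)}
\end{equation}
for some basis $P_0,P_1$ of $\mathcal P$. Since $M\cdot M=0$, the expansion of the left-hand side at infinity begins with
$$
-\tfrac12t^{-4}\tr(DMDM)-t^{-5}\tr(D^2MDM).
$$
So $Q$ is proportional to $\tr(RMRM)$, where either $R=R_{t_0}$ with $t_0\notin\{a_i\}$, or $R=D$.

Evaluate $M$ at $v$ and put $Y=MRM$. Differentiating $Q$ along the action of $\mathfrak{so}(5,\C)$, we get $0=[M,RMR]=[Y,R]$. The entries of $R$ are distinct, so $Y$ is diagonal. Since $Y^2=0$, we have $Y=0$. If $R=R_{t_0}$, the function \eqref{eq:Qt} of $t$ has a double zero at $t_0$. If $R=D$, it is $O(t^{-6})$. In both cases $P_0(v)=P_1(v)=0$. \qed

\subsection{Proof of Key Lemma \ref{lem:key}}

Constants are trivial, so it suffices to treat homogeneous cocycles of degree $k=1,2,3$. We view such a cocycle as a linear map $u$ from $\mathcal P$ to forms of degree $k$ with
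$$
\{Q,u(Q')\}+\{u(Q),Q'\}=0\qquad\mbox{for all } Q,Q'\in\mathcal P .
$$
Put $u_i=u(H_i)$. We first show that
\begin{equation} \label{eq:vanish}
u_i \mbox{ vanishes on } Z_i^+\cup Z_i^- .
\end{equation}
Let $Z=Z_i^\pm$ and $j\ne i$. Since $\dd H_i=0$ on $Z$, we have $\{u_i,H_j\}=0$ on $Z$. The field $X_{H_j}$ is $\gamma_i$-invariant, hence tangent to the symplectic plane $Z$. The binary quartic $H_j|_Z$ has four simple roots, by Lemma \ref{lem:biq} and the symmetry principle. On each of the four root lines, $X_{H_j}$ is radial and is non-zero away from $0$. By Euler's identity, $u_i$ vanishes on these lines. As $k<4$, this proves \eqref{eq:vanish}.

{\em Case 1: $k=1$.} Since $\C^4=Z_i^+\oplus Z_i^-$, we get $u=0$.

{\em Case 2: $k=2$.} By \eqref{eq:vanish}, $u_i$ is odd under $\gamma_i$, so it is a linear combination of the $M_{ij}$, $j\ne i$. Given $j$, choose distinct $l,l'\notin\{i,j\}$. Then $u_i$ is a linear combination of $u_l$ and $u_{l'}$, in which $M_{ij}$ does not occur. Hence $u=0$.

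{\em Case 3: $k=3$.} The map $\xi\otimes Q\mapsto\partial_\xi Q$ from $\C^4\otimes W$ to cubic forms is $G$-equivariant. Since $\C^4$ is irreducible and $G$ acts trivially on $W$, its kernel has the form $\C^4\otimes W'$. The forms in $W'$ have zero gradient, so $W'=0$. Both spaces have dimension $20$, so the map is an isomorphism.

The cubic cocycles form a $G$-submodule of $\C^4\otimes\mathrm{Hom}(\mathcal P,W)$, which therefore equals $\C^4\otimes\mathcal Y$ for some subspace $\mathcal Y$. We must show that every $\Theta\in\mathcal Y$ is a multiple of the inclusion $\mathcal P\subset W$.

By \eqref{eq:vanish}, all first derivatives of $\Theta(H_i)$ vanish on $Z_i^\pm$, and so does $\Theta(H_i)$ itself. The forms in $W$ vanishing on $Z_1^+$ are spanned by the $x_jy_j$, that is, by the $M_{1j}^2$. By symmetry,
$$
\Theta(H_i)=\sum_{j\ne i}\theta_{ij}M_{ij}^2,
$$
where we are free to add a constant to each row of $(\theta_{ij})$. By \eqref{eq:sum} and \eqref{eq:rel}, the arrays $a_i^l\theta_{ij}+a_j^l\theta_{ji}$ are additive for $l=0,1,2$. Using $l=0$ and our freedom, we arrange that $\theta_{ji}=-\theta_{ij}$. Then $l=1$ gives
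$$
(a_i-a_j)\theta_{ij}=s_i+s_j
$$
for some $s_1,\dots,s_5$. The case $l=2$ says that $(a_i+a_j)(s_i+s_j)$ is additive, and hence so is $a_is_j+a_js_i$.

An additive array satisfies $e_{ii'}-e_{ij'}-e_{ji'}+e_{jj'}=0$ for any four distinct indices. In terms of the slopes $\tau_{ij}=(s_i-s_j)/(a_i-a_j)$, this means that
$$
\tau_{ij}=-\tau_{i'j'}\qquad\mbox{whenever } \{i,j\}\cap\{i',j'\}=\emptyset .
$$
So $\tau_{12}=-\tau_{34}=\tau_{15}=-\tau_{23}=\tau_{45}=-\tau_{12}$, and $\tau_{12}=0$. In the same way all slopes vanish, and all $s_i$ are equal. Thus $\Theta(H_i)=2s_1H_i$, as required. \qed

\section{The complex singular fiber} \label{app:B}

\subsection{A parametrization}

Let the parameters be as in Lemma \ref{lem:biq}. For fixed $z\ne0$, the $w$-component of $X_H$ is a linear vector field with eigenvalues $\pm2\sqrt{\Delta(z)}$. Its eigenlines are the lines on which $H(z,\cdot)$ vanishes. The same holds with $z$ and $w$ interchanged. Consider the rank-$2$ vector bundle
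$$
\mathcal E=\{(e,z,w)\mid e=(\ell_1,\ell_2)\in E,\ z\in\ell_1,\ w\in\ell_2\}
$$
over $E$. By the above, there are holomorphic functions $A,B$ on $\mathcal E$ such that
$$
X_H(z,w)=(2Bz,\,2Aw),\qquad A^2=\Delta(z),\qquad B^2=\Delta(w).
$$
Choose local frames and write $z=sz_e$, $w=tw_e$. Then $A=\alpha(e)s^2$ and $B=\beta(e)t^2$. For holomorphic frames, $\alpha$ has four simple zeros, namely the ramification points of the first projection $E\to\C P^1$. Likewise $\beta$ has four simple zeros. They have no common zero, because $E$ is smooth.

The flow of $X_H$ preserves each fiber of $\mathcal E$, and $\dot A=\dot B=4AB$. On a fiber with $\alpha\beta\ne0$, formula \eqref{eq:HK} gives $K=A^2+B^2+\varkappa AB$ for some number $\varkappa$. Since $K$ is a first integral, $\varkappa=-2$. So
\begin{equation} \label{eq:square}
K=(A-B)^2\qquad\mbox{on } \mathcal E .
\end{equation}

\subsection{Proof of Lemma \ref{lem:cycles}}

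By the symmetry principle and homogeneity, it suffices to consider $L_1=\{H=0,\ K=1\}$ with complex parameters. Each of $\Gamma_1^\pm$ is the affine part $\{\Delta=1\}$ of a smooth plane quartic, hence is connected.

The surface $\Lambda=\{\alpha s^2-\beta t^2=1\}\subset\mathcal E$ is smooth and maps to $L_1$ by \eqref{eq:square}. The curve $\Lambda\cap\{t=0\}$ maps isomorphically onto $\Gamma_1^+$, since for $\Delta(z)=1$ there is exactly one eigenline with $A=1$. Near this curve, $\Lambda$ parametrizes one of the two branches of $L_1$. The same holds for $\Lambda\cap\{s=0\}$ and $\Gamma_1^-$. The complement $\Lambda^\circ$ of the two curves maps to $L_1^\circ$. By connectedness, all meridians of each curve are homotopic in $\Lambda^\circ$.

Now use unit vectors $z_e,w_e$, and consider the subset $C\subset\Lambda$ given by
$$
s^2=\frac{\bar\alpha}{|\alpha|^2+|\beta|^2},\qquad t^2=\frac{-\bar\beta}{|\alpha|^2+|\beta|^2}.
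$$
It does not depend on the phases of $z_e,w_e$. Remove from $E$ eight small open discs around the zeros of $\alpha\beta$. Over the rest, $C$ is a four-sheeted covering, hence a compact oriented surface with boundary in $\Lambda^\circ$.

Near a zero of $\alpha$, the surface $\Lambda$ has two sheets along $\{s=0\}$, distinguished by the sign of $t$, and $(e,s)$ are coordinates on each of them. Each sheet contains one boundary circle. This circle goes twice clockwise around the zero of $\alpha$, so $s$ has winding number $+1$ along it. Therefore it is homotopic in $\Lambda^\circ$ to a meridian of $\{s=0\}$. The four zeros of $\alpha$ give eight such meridians. Similarly, the zeros of $\beta$ give eight meridians of $\{t=0\}$. Hence $8(\delta^++\delta^-)$ is a boundary. \qed

\subsection{Proof of Lemma \ref{lem:mel}}

Now the parameters are real, $|c_0|<c_1<c_2$.

{\em Step 1.} Consider the curve $\hat E=\{A=1,\ B=-1\}\subset\mathcal E$, given by $s^2=1/\alpha$, $t^2=-1/\beta$. It is connected, because the zeros of $\alpha$ and $\beta$ are simple and distinct. It has real points. Indeed, for a real $z$ with $\Delta(z)=1$, take a real $w$ with $\Delta(w)=1$ on the eigenline with $A=1$. Then $B=\pm1$, and $AB<0$ by \eqref{eq:pos} and \eqref{eq:square}.

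Let $(z_0,w_0)$ run over one circle of real points of $\hat E$. The points
$$
(z_0\cos\psi,\ w_0\sin\psi),\qquad0<\psi<\pi/2,
$$
form an annulus $\mathcal A$. It is a connected component of $L_1^\circ\cap\R^4$, hence an orbit of the $\R^2$-action generated by $H,K$. The flow of $X_H$ fixes $(z_0,w_0)$, and $\dot\psi=\sin2\psi$. Since it has no closed trajectories, the flow of $K+\mu_0H$ on $\mathcal A$ is periodic for some $\mu_0$.

Introduce coordinates $\tau\in\R$ and $\theta\in\R/T\mathbb Z$ on $\mathcal A$ with $X_H=\partial_\tau$ and $X_{K+\mu_0H}=\partial_\theta$. Then $z_0,w_0$ depend only on $\theta$. Letting $\tau\to\mp\infty$, we see that $z_0(\theta)$ and $w_0(\theta)$ are trajectories of $X_\Delta$. For $\mu\ne\mu_0$, put $\nu=1/(\mu-\mu_0)$. Then
$$
\nu X_f=\partial_\tau+\nu\partial_\theta .
$$
So the trajectories of $X_f$ in $\mathcal A$ approach the two boundary circles exponentially, and these circles are hyperbolic.

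{\em Step 2.} Let $\mathcal V$ be the space of real polynomials of degree at most $3$ without constant term. For $u\in\mathcal V$, let $u_{jk}$ be its component of bidegree $(j,k)$ in $(z,w)$. Write $u=u'+u''$, where $u''=u_{11}+u_{12}+u_{21}$. Up to a non-zero factor, the Melnikov function of the polynomial $\nu u'+u''$ equals
$$
\mathcal N_\nu(u)(\theta)=\int_{-\infty}^\infty(\partial_\tau u')(\tau,\theta+\nu\tau)\,\dd\tau-\partial_\theta\int_{-\infty}^\infty u''(\tau,\theta+\nu\tau)\,\dd\tau .
$$
Here we integrated by parts, using that $u''$ vanishes on both circles. The integrands decay exponentially. So each Fourier coefficient of $\mathcal N_\nu(u)$ is analytic in $\nu\in\R$, including at $\nu=0$. At this point
\begin{equation} \label{eq:N0}
\mathcal N_0(u)=u'(0,w_0)-u'(z_0,0)-\sum_{j,k\ge1}C_{jk}\,\partial_\theta\big(u_{jk}(z_0,w_0)\big),
\end{equation}
where $C_{jk}=\frac12\int_0^{\pi/2}\cos^{j-1}\psi\,\sin^{k-1}\psi\,\dd\psi>0$.

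{\em Step 3.} We claim that the polynomials $u\in\mathcal V$ with constant $\mathcal N_0(u)$ form a space of dimension at most $4$. The identity $\mathcal N_0(u)=\mathrm{const}$ extends to the connected complex curve $\hat E$, where $\partial_\theta$ is the lift of $X_\Delta$ from either of the curves $\Gamma_1^\pm$. Split this identity according to parity in $z_0$ and in $w_0$.

{\em Odd in both.} The function $u_{11}(z_0,w_0)$ is constant and odd, hence zero. A form of bidegree $(1,1)$ vanishing on $E$ is zero.

{\em Even in both.} The function $u_{02}(w_0)-u_{20}(z_0)$ is constant. Near a zero of $\alpha$, the vector $w_0$ is bounded, while $u_{20}(z_0)=u_{20}(z_e)/\alpha(e)$. So $u_{20}$ vanishes at the four roots of $\Delta$, and $u_{20}=0$. Similarly $u_{02}=0$.

{\em Odd in $z_0$ and even in $w_0$.} We have
$$
u_{10}(z_0)+u_{30}(z_0)+C_{12}\,\partial_\theta\big(u_{12}(z_0,w_0)\big)=0 .
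$$
The function $u_{12}(z_0,w_0)=-u_{12}(z_0,w_e)/\beta(e)$ is meromorphic on $\Gamma_1^+$. Its derivative along the nowhere vanishing field $X_\Delta$ is holomorphic, so it has no poles. Thus $u_{12}$ vanishes at the four zeros of $\beta$. The form $u_{12}$ is determined by its restriction to $E$, which is a section of a line bundle of degree $6$. By the Riemann--Roch theorem, such sections with four prescribed zeros form a space of dimension $2$. Finally, $u_{12}$ determines $u_{10}+u_{30}$, since a polynomial of degree at most $3$ is determined by its values on the irreducible quartic $\Gamma_1^+$.

The remaining parity is symmetric to the last one. This proves the claim.

{\em Step 4.} By Step 3, the non-constant Fourier modes of $\mathcal N_0$ define a linear map on $\mathcal V$ of rank at least $\dim\mathcal V-4$. The corresponding minor is analytic in $\nu$, so it is non-zero outside a discrete set. Hence, for all but countably many $\mu$, the space of $u\in\mathcal V$ with constant $\mathcal M_u$ has dimension at most $4$.

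This space contains all $\partial_\xi f$. Indeed, $\{H,\partial_\xi f\}=-\{\partial_\xi H,f\}$ is the derivative along $X_f$ of a function vanishing on both circles. The forms $\partial_\xi f$ make up a four-dimensional space, by the isomorphism in Case 3 of the proof of Key Lemma \ref{lem:key}. So the two spaces coincide. \qed

\end{document}
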